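\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{ex}[definition]{Example}
\newtheorem{rem}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{lem}[definition]{Lemma}
\newtheorem{coro}[definition]{Corollary}
\newtheorem{teo}[definition]{Theorem}

\def\C{\mathbb C}\def\K{\mathbb K}\def\R{\mathbb R}\def\P{\mathbb P}
\def\O{\mathcal O}\def\A{\mathscr A}\def\N{\mathcal N}\def\D{\mathcal D}
\def\m{\mathfrak m}\def\g{\mathfrak g}\def\eps{\varepsilon}
\def\cod{\operatorname{cod}}\def\Lift{\operatorname{Lift}}
\def\Hom{\operatorname{Hom}}\def\Der{\operatorname{Der}}\def\Gr{\operatorname{Gr}}

\title{The $\Delta_m$-nice dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the codimension of the set of non-simple map-germs $(\K^n,0)\to(\K^p,0)$ for every pair $(n,p)$, which answers a question of Wall completely. We prove that locally stable $m$-parameter families of maps $N^n\to P^p$ are dense if and only if this codimension exceeds $n+m$. This determines the $\Delta_m$-nice dimensions of Oset Sinha, Ruas and Wik Atique for all $m$. For $m=1$ it removes a hypothesis from their density theorem and corrects the boundary of the extra-nice dimensions when $p-n\geq4$. We also solve the density problem for multigerms when $m\leq2$ or $n\geq12$.
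\end{abstract}

\maketitle

\section{Introduction}

One of the oldest questions of singularity theory is whether every smooth map can be approximated by stable ones. Whitney showed that this is so in several pairs of dimensions, and Thom found a modulus which prevents it in $(9,9)$. Mather settled the question in \cite{MaV,MaVI}. He computed the codimension $\sigma(n,p)$ in which moduli of contact classes first appear, and proved that stable maps are dense exactly when $\sigma(n,p)>n$. These pairs are the nice dimensions.

Applications to topology, such as Cerf's work on pseudo-isotopies \cite{cerf}, need families of maps, often with more than one parameter. A family cannot avoid unstable germs, and the most one can ask is that it unfolds each of them versally. Such a family is called locally stable. Oset Sinha, Ruas and Wik Atique \cite{ORW} defined the extra-nice dimensions and proved, assuming $(n+1,p+1)$ nice, that they are the pairs in which locally stable $1$-parameter families are dense (see also the survey \cite{ruas}). They also defined the $\Delta_m$-nice dimensions, in connection with Wall's question about the codimension of the non-simple germs, and discussed them for $n=p$. In some further pairs this codimension can be extracted from classifications of functions \cite{Ar72}, of curves \cite{BG,GH,Ar99}, and of germs in $(n,2)$, $(2,3)$ and $(n,2n)$ \cite{rieger,RR,mond,KPR}.

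In this paper we compute the codimension $n+\nu(n,p)$ of the non-simple germs in all dimensions (Theorem \ref{main}). We then prove, with no condition on $n$, $p$ or $m$, that locally stable $m$-parameter families are dense if and only if $m<\nu(n,p)$ (Theorem \ref{dense}). For $2\leq p<2n$ the number $\nu$ is at most $5$. For $p\geq2n$ it is an unbounded piecewise linear function, whose shape comes from the splitting of vector bundles on the projective line.

The case $m=1$ differs from \cite{ORW}. For $n\leq p$ the extra-nice dimensions are given there by $5n<4p+5$. Germs of corank $3$ impose the second condition $4n<3p+8$.

Section 2 fixes the notation. Section 3 contains the tools and the example of corank $3$. Following \cite{damon,ORW} we treat germs as sections of stable germs, and we reduce the calculations to the deformation space of the local algebra. This extends Mond's reduction of fold maps to functions on a manifold with boundary \cite{mond}. In Section 4 we state the value of $\nu$, and in Section 5 we prove it. Section 6 is devoted to density. There we also treat versality at all multigerms, leaving open only the range $m\geq3$, $n\leq11$ of that variant. Section 7 answers Wall's question.

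\section{Notation}

We use the standard notation of \cite{wall,MNB}, with $\K=\R$ or $\C$, and we write $\m$ for maximal ideals. Throughout, $\ell=p-n$. Wilson's formula says that an unstable $\A$-finite germ has $\A\text{-cod}=\A_e\text{-cod}+n$. The following standard lemma allows us to work with jets of a fixed order.

\begin{lem}\label{jets}
Let $k\geq(m+1)(p+m)$. If $v_1,\dots,v_m$ span $\theta(f)$ modulo $T\A_ef+\m_n^{k+1}\theta(f)$, then they span $\N=\theta(f)/T\A_ef$.
\end{lem}

\begin{proof}
Let $M=\theta(f)/tf(\theta_n)$. As $\dim M/(f^*\m_p+\m_n^{k+1})M\leq p+m$, we have $\m_n^{p+m}M\subset f^*\m_pM$. So $\N$ is a finite $\O_p$-module and the $v_i$ span $\N/\m_p^{m+1}\N$. By Nakayama's lemma $\m_p^m\N=0$.
\end{proof}

Sets of germs are always given by constructible (for $\K=\R$, semialgebraic) subsets of $J^k(n,p)$, with $k$ large. The \emph{level} of a set $Z$ is $\cod Z-n$. A non-empty $\A$-invariant set $Z$ is \emph{modal} if all its orbits have dimension less than $\dim Z$. We let $\nu_\K(n,p)$ be the least level of a modal set. Complexification gives $\nu_\C\leq\nu_\R$. We therefore prove lower bounds over $\C$, while all our modal sets are constructed over both fields.

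Two criteria follow from Wilson's formula.
\begin{enumerate}
\item[(U)] If a non-empty set of level at most $m$, $m\geq0$, consists of germs of $\A_e$-codimension greater than $m$, then $\nu\leq m$.
\item[(L)] Suppose the jet space is covered by finitely many sets, each of which has level at least $m$, or meets finitely many orbits, or consists of germs whose $\A_e$-codimension is at most its level. Then $\nu\geq m$.
\end{enumerate}
In (U) the saturation of the set is modal. In (L) one of the sets would contain a dense part of any irreducible modal set of level less than $m$, which is impossible. Codimensions may be computed in any family of germs transverse to the orbits. The stable germs of a complex contact class form one open orbit, so they can be ignored in (L).

\section{On sections of stable germs}

Fix a $\mathscr K$-finite contact class, given by a germ $g:(\K^e,0)\to(\K^{e+\ell},0)$ of rank $0$. Put $Q=\O_e/(g)$, $T=\theta(g)/T\mathscr K_eg$ and $t=\dim T$. The class has codimension $s=t-\ell$. If $G(x,y)$, $y\in T$, is a miniversal deformation of $g$, the projection $F:G^{-1}(0)\to T$ is the minimal stable germ of the class. The module $\Lift(F)$ of liftable vector fields is the kernel of the surjection
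$$\theta_t\longrightarrow\mathcal T=\O_{x,y}^{e+\ell}\big/\big(\langle\partial G/\partial x_i\rangle+(G)\O_{x,y}^{e+\ell}\big),\qquad\eta\mapsto\eta(G).$$
Liftable fields vanish at $0$. Their linear parts form the Lie algebra
\begin{equation}\label{lin}
\g=\{\theta\mapsto\xi(\theta)-A\theta\}\subset\operatorname{End}T,
\end{equation}
where $\xi\in\theta_e$ and $A$ is a matrix over $\O_e$ with $\xi(g)=Ag$. One inclusion follows by taking the terms linear in $y$ in the equation $\eta(G)=\tilde\xi(G)-\tilde AG$. For the other, write $\xi(G)-AG=\sum y_ih_i$ and lift the $h_i$ to $\theta_t$. If $\ell\geq0$, the subspace $T^1=\Hom((g),Q)/\langle\partial g/\partial x_i\rangle$ of $T$ is invariant, and $\g$ acts on it through $\Der Q$.

Let $L(y,z):(T\times\K^q,0)\to(\K^c,0)$, with $q-c=n-s$, be such that $L\circ(F\times\mathrm{id})$ is a submersion. Let $f_L$ be the restriction of $F\times\mathrm{id}$ over $L^{-1}(0)$. Every germ of the class is equivalent to some $f_L$. By Damon's theorem \cite{damon,MNB}, its $\A_e$-normal space is
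$$\N(L)=\O^c\big/\big(\Lift(F)L+\langle\partial L/\partial z_i\rangle+(L)\O^c\big).$$
Thus the polynomial perturbations of $L$ give a family transverse to the orbits. The points of this family in the given class lie over $\{y=0,\ L=0\}$. Hence a set of germs $L$ of codimension $b$ corresponds to level $c-q+b$, and we may apply (U) and (L) directly to $L$.

After eliminating variables we can assume $\partial L/\partial z(0)=0$, and we do so unless stated otherwise. Then $c$ is the minimal number of generators of $\N(L)$, and the germs with a given $c\geq1$ have level
\begin{equation}\label{level}
c+q(c-1).
\end{equation}

\begin{lem}\label{grass}
Let $T'\subset T$ be $\g$-invariant, with $\dim T'>c$, and suppose that $\g$ has no open orbit on $\Gr(c,T'^*)$. Then $\nu\leq c$ if $n=s-c\geq e$. If $c=1$ the same holds for all larger $n$.
\end{lem}

\begin{proof}
Here \eqref{level} equals $c$, and for every $L$
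$$\dim\N(L)/\m^2\N(L)\geq c+c(t+q)-q-\dim(\g\times\mathfrak{gl}_c)\,dL(0)>c.$$
Apply (U).
\end{proof}

\subsection{Reduction to the local algebra}

Let $\ell\geq0$, $e\leq2$ and $d=\dim Q$. Then $Q$ is unobstructed and $\dim\Hom((g),Q)=ed$ \cite{fogarty}. So $Q$ has a miniversal flat deformation $\mathcal Q=\O_{x,b}/(g(x,b))$ over $B=T^1$, and $\dim B=\dim\Der Q$. Let $\D\subset\theta_B$ consist of the fields along which $\mathcal Q$ is trivial. Choose a complement $C$ of $\Hom((g),Q)$ in $Q^{e+\ell}$ and take $G=g(x,b)+w(x)$, $(b,w)\in B\times C$. Put $\bar L=L|_{w=0}$, and define $\N(\bar L)$ with $\D$ in place of $\Lift(F)$.

We call $L$ \emph{full} if the map
\begin{equation}\label{full}
Q^{e+\ell}\to\Hom_\K(Q,\K^c),\qquad v\mapsto\big(a\mapsto dL(0)(av)\big),
\end{equation}
is onto. By Nakayama's lemma this means that the induced map $\K^{e+\ell}\to\Hom_\K(\operatorname{soc}Q,\K^c)$ is onto.

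\begin{prop}\label{red}
$\N(\bar L)=\N(L)/(w)\N(L)$. If $\ell=0$ or $L$ is full, then $\N(\bar L)=\N(L)$.
\end{prop}

\begin{proof}
Let $\rho$ run through generators of the relations among the components of $g(x,b)$. By flatness they generate the relations at $b=0$, so $w\mapsto(\rho\cdot w)_\rho$ is injective on $C$ at $b=0$.

The restriction of $\Lift(F)$ to $w=0$ consists of the fields $\eta_B+\eta_C$ with $\eta_B(g)+\eta_C\in\langle\partial g/\partial x_i\rangle$ in $\mathcal Q^{e+\ell}$. Pairing with $\rho$ gives $\rho\cdot\eta_C=0$ in $\mathcal Q$ for all $\rho$, so $\eta_C=0$. The restriction is therefore $\D$, which proves the first claim. If $\ell=0$ then $C=0$.

Now write $w=\sum w_\alpha c_\alpha$ in a basis of $C$ and let $v\in\O_e^{e+\ell}$. Since $\rho\cdot w=\rho\cdot G$, the vector $(\rho\cdot w)v$ is zero in $\mathcal T$. If $\eta_\alpha\in\theta_t$ maps to $(\rho\cdot c_\alpha)v$, then $\eta=\sum w_\alpha\eta_\alpha$ is liftable, and
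$$\eta L\equiv dL(0)\big((\rho\cdot w)v\big)\mod\m(w)\O^c.$$
If $L$ is full, these expressions span all linear maps $C\to\K^c$. By Nakayama's lemma $(w)\O^c\subset\Lift(F)L$.
\end{proof}

\subsection{Germs modulo the square of their ideal}

Let $f$ be a finite germ and $I\subset\O_n$ the ideal of its components. Let $W\subset I/I^2$ be their linear span and $\theta_I$ the module of vector fields preserving $I$. The normal space to the $\A$-orbit in the contact class is the finite $\O_p$-module
$$M(f)=I\theta(f)\big/\big(tf(\theta_I)+wf(\m_p\theta_p)\big),$$
and $M/\m_pM$ is the normal space to the orbit of $f$ modulo $I^2$. We call $f$ \emph{saturated} if $f^*\O_p\supset I^2$. In that case $f^*\O_p=\K+W+I^2$, so saturated germs which are equivalent modulo $I^2$ are equivalent. Part i) below is a form of the open orbit criterion of Ruas, quoted in \cite[Theorem 3.1]{ORW}.

\begin{lem}\label{square}
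\begin{enumerate}
\item[i)] If the orbit of $f$ is open modulo $I^2$, then it is open in the contact class.
\item[ii)] If $W^2$ spans $I^2/I^3$, then $f$ is saturated.
\item[iii)] Let $f$ be weighted homogeneous. Suppose $M/\m_pM$ is spanned by $\gamma\zeta$, where $\gamma=f_i$ and $\zeta\in\theta(f)$ is homogeneous with $\zeta_i=0$. If $\gamma^2\zeta$ has non-zero weight, then $\dim M(f+\gamma^2\zeta)\leq1$.
\item[iv)] If $W$ is a hyperplane, the unsaturated germs have codimension at least $p-\dim W$ among the germs with given $I$ and $W$.
\end{enumerate}
\end{lem}

\begin{proof}
Parts i) and ii) are Nakayama's lemma for the $\O_p$-modules $M$ and $I^2$.

iii) The module $M'=M(f+\gamma^2\zeta)$ is generated by $\gamma\zeta$. As $\m_p\zeta\subset I\theta(f)$, we get $\m_pM'\subset\gamma M'=\O_p\gamma^2\zeta$. The Euler relation shows that $\gamma^2\zeta=0$ in $M'$.

iv) Put $\mathfrak a=W+I^2$. Then $I=\mathfrak a+\K\gamma h$ for some $\gamma\in\mathfrak a$ and $h\in\O_n$. So $I^2=\mathfrak aI\subset\mathfrak a^2+\gamma I\subset\mathfrak a^2+\K\gamma^2h$. After a linear change, $p-\dim W$ components of $f$ lie in $I^2$. If $\mathfrak a^2=I^2$, or if one of them is not in $\mathfrak a^2$, then the components span $\mathfrak a/\mathfrak a^2$, and $f^*\O_p=\K+\mathfrak a$.
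\end{proof}

\subsection{An example of corank 3}\label{cor3}

Let $\ell\geq3$ and $g=(x^2,y^2,z^2,xy,xz,yz,0,\dots,0)$. This class is open in the set of germs of corank $3$, so $s=3\ell+9$. Here $\dim T^1=18-3=15$, while $\Der Q=\mathfrak{gl}_3$ has dimension $9$. By Lemma \ref{grass},
$$\nu\leq1\ \text{ for }n\geq3\ell+8,\qquad\nu\leq2\ \text{ for }n=3\ell+7.$$
In particular $(20,24)$ is not extra-nice, although $5n<4p+5$. The discrepancy comes from \cite[\S4.1]{ORW}, where each zero component added to this $g$ is taken to increase $s$ by $15$. It increases $s$ by $3$.

\section{The $\Delta_m$-nice dimensions}

\begin{definition}[\cite{ORW}]
The pair $(n,p)$ is \emph{$\Delta_m$-nice} if, for large $k$, the space $J^k(n,p)$ has only finitely many $\A$-orbits outside a closed algebraic invariant set $\Lambda$ of codimension greater than $n+m$. The $\Delta_1$-nice pairs are called \emph{extra-nice}.
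\end{definition}

\begin{prop}\label{delta}
The pair $(n,p)$ is $\Delta_m$-nice if and only if $m<\nu(n,p)$.
\end{prop}

\begin{proof}
Let $m<\nu$, and let $\Lambda$ be the algebraic set of jets whose orbit has codimension greater than $n+m$. Then $\cod\Lambda>n+m$, since otherwise $\Lambda$ is modal of level at most $m$. Likewise, for $i\leq n+m$, the union of the orbits of codimension $i$ has codimension at least $i$. So these orbits are finite in number. Conversely, a modal set of level at most $m$ has infinitely many orbits outside any such $\Lambda$.
\end{proof}

Put
$$\beta(\ell)=\min\{4\ell+5,\,3\ell+8\}\quad(\ell\geq0),$$
$$\beta(-1)=5,\qquad\beta(-2)=7,\qquad\beta(\ell)=6-\ell\quad(\ell\leq-3).$$
For $n\geq\beta(\ell)$, Mather's number $\sigma(n,p)$ equals $6\ell+8$, $6\ell+9$, $9$, $8$ or $7-\ell$, according as $\ell\geq4$, $0\leq\ell\leq3$, $\ell=-1$, $\ell=-2$ or $\ell\leq-3$ \cite{MaVI}.

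\begin{teo}\label{main}
We have $\nu_\R=\nu_\C=\nu$. If $n\geq\beta(\ell)$, then $\nu=\min\{1,\sigma(n,p)-n\}$. If $n<\beta(\ell)$, then $\nu$ is as follows.
\begin{enumerate}
\item[i)] For $n\geq p$ we have $\nu=2$, except that $\nu(2,2)=3$, $\nu(1,1)=\infty$, $\nu(2,1)=7$, and $\nu(n,1)=6$ for $n\geq3$.
\item[ii)] For $n<p<2n$:
$$\begin{array}{l|l}
n\geq2\ell+2&2\text{ if }\ell=1\text{ or }n\in\{2\ell+2,\,3\ell+3,\,4\ell+3,\,\beta(\ell)-1\},\\
&3\text{ otherwise}\\ \hline
n=2\ell+1&3\text{ if }\ell\leq3,\quad4\text{ if }\ell\geq4\\ \hline
n=2\ell&3\text{ if }\ell=1,\quad4\text{ if }2\leq\ell\leq5,\quad5\text{ if }\ell\geq6\\ \hline
\ell<n<2\ell&4\text{ if }(n,p)=(3,5),\quad5\text{ otherwise.}
\end{array}$$
\item[iii)] For $p=2n+j$ with $j\geq0$ and $n\geq2$,
$$\nu=\min\{6j+7,\ n+2j+4+\eps\},\qquad\eps=\min\{2|n-j-1|,\ \operatorname{dist}(n,\Omega_j)\},$$
where $\Omega_j=[2j,2j+3]\cup[3j,3j+5]\cup[4j,\infty)$.
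\item[iv)] $\nu(1,2)=7$, and $\nu(1,p)=6p-7$ for $p\geq3$.
\end{enumerate}
In particular, $(n,p)$ is extra-nice if and only if $n<\beta(p-n)$.
\end{teo}

\subsection{Algebras}\label{alg}

We recall what we need from the complex classification of contact classes \cite{MaVI,dPW}; see \cite{poonen} for the algebras of length at most $6$.

Let $\ell\geq0$. Write $A_i=(x^{i+1})$, $B_{a,b}=(xy,x^a+y^b)$ and $B'_{a,b}=(xy,x^a,y^b)$, completed by zeros. The last type needs $\ell\geq1$. An algebra of length $d$ has $s=(d-1)\ell+\dim\Der Q$:
$$\begin{array}{c|ccccccc}
&A_i&B'_{2,2}&B_{2,2}&B'_{3,2}&B_{3,2}&B'_{3,3}&B_{3,3}\\ \hline
s&i(\ell+1)&2\ell+4&3\ell+4&3\ell+5&4\ell+5&4\ell+6&5\ell+6
\end{array}$$
The only other algebra with $d\leq4$ is that of \S\ref{cor3}. The germs not of the first five types have codimension at least $\beta(\ell)+1$. The germs with $d\geq5$ have codimension at least $4\ell+4$. Those with $d\geq6$, other than $A_5$, have codimension at least $5\ell+6$.

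If $\ell<0$ and $n<\beta(\ell)$, then outside a set of level at least $2$ the germ $g$ is a simple function, of type $A$, $D$ or $E$.

\begin{lem}\label{nonfull}
Let $\ell\geq1$. For $A_i$ and $B_{a,b}$ the non-full $L$ have codimension at least $\ell-c+1$, hence level at least $\ell+1$. For $B'_{2,2}$ and $B'_{3,2}$ with $c=1$ they have codimension at least $2$. For $B'_{2,2}$ with $c\in\{3,4\}$ and $\ell+2\geq2c$, a general $L$ is full.
\end{lem}

\begin{proof}
Each zero component of $g$ contributes an arbitrary row to the matrix of $\K^{e+\ell}\to\Hom(\operatorname{soc}Q,\K^c)$. For $A_i$ and $B_{a,b}$ there are $\ell$ such rows and the socle is a line.

Let $c=1$. For $(x^2,xy,y^2)$ the first three rows have the form $(a_0,a_1)$, $(-2a_0,a_2)$, $(a_3,a_0)$ with the $a_i$ arbitrary. For $(x^2,xy,y^3)$ they have the form $(a_0,a_1)$, $(3a_2,0)$, $(a_3,-a_2)$. More precisely, in the first case the only constraints on the rows $r_1,r_2,r_3$ are $r_{22}=-2r_{11}$ and $r_{21}=-2r_{32}$, which come from $\partial g/\partial x$ and $\partial g/\partial y$. So, up to scaling and ordering, the rows form the catalecticant matrix of an arbitrary binary cubic. In both cases the rank drops in codimension $2$.

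For $B'_{2,2}$ and general $L$ with $c\geq3$, the first three rows are independent and the other $\ell-1$ are arbitrary.
\end{proof}

\section{The boundary of the $\Delta_m$-nice dimensions}

In this section we prove Theorem \ref{main}.

\subsection{Moduli in the linear part of a section}\label{upper}

We first apply Lemma \ref{grass}.

\emph{Case $c=1$.} Consider $B_{3,3}$ with $\ell=0$, and a general pair of ternary quadrics with $\ell=-1$. Both have $s=6$ and appear in \cite{ORW}. The linear part of $\xi$ in \eqref{lin} is scalar, so $\g$ acts by scalars on the part of $T$ of top degree. This part has dimension $2$ and $3$ respectively. For $B'_{3,3}$ the image $T'$ of $\Hom((g),\operatorname{soc}Q)$ has dimension $4$, and $\g$ acts on it through a $2$-dimensional torus. For $\ell\leq-2$ we have $\sigma=\beta+1$, and always $\nu\leq\sigma-n$. Together with \S\ref{cor3} this gives $\nu\leq\min\{1,\sigma-n\}$ for $n\geq\beta(\ell)$.

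An irreducible modal set of codimension less than $\sigma$ has a dense part consisting of unstable germs of one contact class. So it has level at least $1$. This proves the theorem for $n\geq\beta(\ell)$. From now on $n<\beta(\ell)$.

\emph{Case $c=2$.} If $e\leq2$ and $\tau=\dim T^1\geq5$, then $\dim\Gr(2,\tau)>\tau=\dim\Der Q$. The classes $B'_{3,2}$, $B_{3,2}$, $B'_{3,3}$ and \S\ref{cor3} thus give $\nu\leq2$ for $\ell\geq1$ and $n=3\ell+3$, $4\ell+3$, $\beta(\ell)-1$. The class $A_{p+2}$ gives $\nu\leq2$ for $n\geq p\geq3$, since adding squares of new variables does not change $\Lift(F)$. There are three further cases.
\begin{itemize}
\item For $B'_{2,2}$, the group $PGL_2$ has no open orbit on $\Gr(2,4)$. This covers $n=2\ell+2$.
\item For $D_4$, the space $T$ is the Milnor algebra and $\g$ acts by scalars on its subquotient $\m/\m^2$. A general plane in $T$ meets $\m$ in a line, whose image in $\P(\m/\m^2)$ is an invariant. This covers $p=2<n$.
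\item For $g=(x^2,y^2,0)$ we have $\dim\Hom(T,\K^2)=16$. The orbit of $dL(0)$ gets at most $4$ dimensions from $\mathfrak{gl}_2$ and $4$ from $\Der Q$. The operators with $\xi=0$ are $\theta\mapsto\theta_3v$, and they contribute the image of \eqref{full}. This has dimension at most $7$, because $(xy,0,0)$ and $(0,xy,0)$ vanish in $T$. This covers $(5,6)$.
\end{itemize}
Hence $\nu\leq2$ wherever the theorem asserts the value $2$.

\emph{Cases $c=3,4$.} For $A_5$ with $\ell=0$ we have $\dim\g\leq5<\dim\Gr(3,5)$. For $A_3$ with $\ell=1$ we have $\dim\g\leq3+7<\dim\Gr(3,7)$. So $\nu\leq3$ in $(2,2)$ and $(3,4)$.

For $B'_{2,2}$ take $T'=\m T$, of dimension $2\ell+2$. The action of $\g$ on $T'$ depends only on the linear part of $\xi$ and the last $\ell-1$ columns of $A(0)$, and it includes the scalars. So the orbits in $\Gr(c,T'^*)$ have dimension at most $\ell^2+\ell+1$. This is less than $c(2\ell+2-c)$ for $c=3$, $\ell=2,3$, and for $c=4$, $2\leq\ell\leq5$. Thus $\nu\leq3$ in $(5,7)$ and $(7,10)$, and $\nu(2\ell,3\ell)\leq4$ for $2\leq\ell\leq5$.

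\subsection{Levels one and two}

\begin{lem}\label{low}
\begin{enumerate}
\item[i)] For $A_i$, $B'_{2,2}$, $B_{2,2}$, $B'_{3,2}$ and $B_{3,2}$, a general linear form $\lambda$ on $B$ satisfies $\D\lambda=\m_B$.
\item[ii)] For the first four types and $c=1$, the $\bar L$ with $\dim\N(\bar L)>2$ have codimension at least $2$.
\item[iii)] For $A_1,\dots,A_4$ and $B_{2,2}$, a general $\bar L$ with $c=2$, $q=0$ has $\dim\N(\bar L)=2$.
\end{enumerate}
\end{lem}

\begin{proof}
For $B_{3,2}$, part i) is shown in \cite[\S5.1]{ORW}. If $\lambda=d\bar L(0)$ is as in i), then $\dim\N=1$ when the Hessian in $z$ is non-degenerate, and $\dim\N=2$ for $\lambda+z_1^3+z_2^2+\dots+z_q^2$. By semicontinuity, for ii) it remains to give one function of $b$ with $\dim\N\leq2$ over each hypersurface of bad linear forms. One then adds $\sum z_i^2$.

We choose deformations equivariant under a maximal torus. In each function below the monomials have affinely independent weights, so each monomial vanishes in $\N$. The other fields then eliminate the remaining variables.

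\emph{$A_i$.} Let $b_2,\dots,b_{i+1}$ be the power sums of roots $x_\alpha$ with sum zero, and put $b_a=0$ for $a>i+1$. The module $\D$ is generated by the projections $\eta_r$ of $\sum x_\alpha^{r+1}\partial/\partial x_\alpha$, $0\leq r<i$ (cf.\ \cite{Ar76}). We have $\eta_rb_a\equiv ab_{a+r}$ modulo $\m^2$. So a form is good if it involves $b_2$. For ii) take $b_3+b_2^2$, and for iii) take $(b_2,b_3+b_4)$.

\emph{$B'_{2,2}$.} Here $\D\supset\mathfrak{gl}_2$. The linear forms on $B$ are binary cubics, with basis $b_r$ of weight $(2-r,r-1)$, $0\leq r\leq3$. The bad ones form the discriminant. For ii) take $b_1+b_3^2$.

\emph{$B_{2,2}$.} Use the deformation $(x^2+b_1y+b_2,\ y^2+b_3x+b_4)$, with weights $(2,-1)$, $(2,0)$, $(-1,2)$, $(0,2)$. By \eqref{lin}, the fields $xy\partial_x$ and $xy\partial_y$ give multiples of $b_2\partial_1$ and $b_4\partial_3$. A form is good if it involves $b_1$ and $b_3$. For ii) take $b_1+b_4+b_3^2$ and its mirror image. For iii) take $(b_1+b_4,b_3+b_2)$.

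\emph{$B'_{3,2}$.} For $g=(x^2,xy,y^3)$, the space $T^1$ consists of the vectors
$$(b_1y^2+b_2x,\ 0,\ b_3y^2+b_4y+b_5x),$$
with weights $(2,-2)$, $(1,0)$, $(0,1)$, $(0,2)$, $(-1,3)$. The fields $x\partial_y$, $y^2\partial_x$, $y^2\partial_y$ give
$$3b_2\partial_3+b_4\partial_5,\qquad b_2\partial_1+2b_4\partial_2+4b_5\partial_3,\qquad-2b_4\partial_3.$$
A form is good if it involves $b_1$ and $b_3$. For ii) take $b_3+b_1^2$ and $b_1+b_5+b_3^2$.
\end{proof}

For a simple function, the coordinate $\lambda$ of least weight on $T$ satisfies $\Lift(F)\lambda=\m$ (\cite{Ar76}, \cite[Proposition 3.3]{ORW}). With \S\ref{alg}, Proposition \ref{red} and Lemmas \ref{nonfull} and \ref{low} i), this shows that a general $L$ with $c=1$ has $\dim\N(L)=1$ in every class with $s\leq n+1$. By (L), $\nu\geq2$ whenever $n<\beta(\ell)$.

Next let $(n,p)=(2,2)$, or let $\ell\geq2$ and $n\notin\{2\ell+2,3\ell+3,4\ell+3,\beta(\ell)-1\}$. The classes with $s\leq n+2$ are among $A_0,\dots,A_4$, $B_{2,2}$, $B'_{2,2}$ and $B'_{3,2}$, and the last two have $s\neq n+2$. By \eqref{level}, level at most $2$ requires $c\leq1$ or $(c,q)=(2,0)$. For $\ell\geq2$ the non-full $L$ have level at least $3$. So Lemma \ref{low} gives $\nu\geq3$ in these pairs.

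\subsection{The case $n\geq p$}

Only $p=1$ is left. Arnold \cite{Ar72} showed that the non-simple functions have codimension $6$ in $\m_n^2$ for $n\geq3$ and codimension $7$ for $n=2$, and that there are no moduli for $n=1$. The first moduli are those of ternary cubics and binary quartics, which are also $\A$-invariants. This proves i).

\subsection{The case $n<p<2n$}\label{middle}

\begin{lem}\label{A1}
If $n>\ell\geq1$, the least level of a modal set of type $A_1$ is $5$.
\end{lem}

\begin{proof}
Here $L$ is full exactly when $L\circ(F\times\mathrm{id})$ is a submersion, and $\D=\langle b\partial_b\rangle$. If $c=1$, then $\bar L$ is a function on a manifold with boundary $b=0$, and $q\geq1$. By \cite{Ar78}, outside level $5$ it has type $A_1,\dots,A_4$, $D_4$, $B_2$, $B_3$, $B_4$, $C_3$, $C_4$ or $F_4$. In each case the index is both the level and $\dim\N$. The stratum $b^2+\lambda bz_1^2+z_1^4+\sum_{i>1}z_i^2$ has level $5$ and $\dim\N=6$.

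If $c\geq2$, level at most $4$ forces $c=q=2$. Then $(b+z_1^2,b+z_2^2)$ has $\dim\N=4$.
\end{proof}

\begin{lem}\label{A2}
Let $\ell\geq2$. In the class $A_2$ there is a modal set of level at most $3$ if $n\geq2\ell+2$, and one of level at most $4$ if $n=2\ell+1$. The germs with full $L$ satisfy the condition of {\rm(L)} with $m=4$ if $n=2\ell+1$, and with $m=5$ if $n\leq2\ell$.
\end{lem}

\begin{proof}
We have $q-c=n-2\ell-2$, $\eta_0=2b_2\partial_2+3b_3\partial_3$ and $\eta_1=2b_3\partial_2+\frac12b_2^2\partial_3$.

Let $n\geq2\ell+2$ and $c=1$. Require that $\partial\bar L/\partial b_2(0)=0$ and that the Hessian in $z$ has corank $1$. This has level $3$. After splitting off squares, $\bar L$ is a function $\varphi(b_2,b_3,z)$ of order at least $3$ for the weights $(2,3,1)$. There are $7$ monomials of weight at most $3$. By Euler's relation, the relations among them in $\N$ modulo higher weight are spanned by $\varphi$, $\varphi_z$ and $z\varphi_z$. So $\dim\N\geq4$.

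Let $n=2\ell+1$. The curves $b_2=O(z^2)$, $b_3=O(z^3)$, with $(c,q)=(2,1)$, have level $4$. Modulo $(z^3)\oplus(z^4)$, the relations in $\N(\bar L)$ are spanned by $db/dz$ and $z\,db/dz$. So $\dim\N\geq5$. The strata of level at most $3$ are as follows.
\begin{itemize}
\item For $(c,q)=(1,0)$ there are three, of levels $1$, $2$, $3$. The first, $\partial_2\bar L(0)\neq0$, has $\dim\N=1$. The second, $\bar L=b_3+\cdots$, has $\dim\N=2$ throughout, because $\eta_1\bar L$ is a unit times $b_2^2$ modulo $\bar L$. The third contains $b_2^2+b_3^2$, with $\dim\N=3$.
\item The stratum $(c,q)=(2,1)$ contains $(b_2,b_3+z^2)$, with $\dim\N=3$.
\end{itemize}

Let $n\leq2\ell$. Level at most $4$ forces $q=0$. If $d\bar L(0)$ has rank $2$, then $\dim\N=c$. Otherwise $c=2$, the rank is $1$, and $(\bar L)$ has colength $i\in\{2,3\}$. If $\partial_2\bar L(0)\neq0$, the level is $i+1$, and $\eta_1$ gives $\dim\N\leq i+1$. If not, then $i=2$, the level is $4$, and $\dim\N\leq4$.
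\end{proof}

For the remaining germs of type $A_2$ we work modulo $I^2$, where $I=(u_1,\dots,u_{n-1},x^3)$. Let $Y=\langle u,x^3\rangle$, so that $I/I^2=Y\oplus xY\oplus x^2Y$. We can write
$$f\equiv(u,\ x^3+xa,\ xh_1+x^2k_1,\dots,xh_\ell+x^2k_\ell),\qquad a,h_i,k_i\in Y.$$
Put $H=\langle h_i\rangle$. Besides linear changes of the components, we have the following substitutions.
\begin{itemize}
\item Adding an element of $Y$ to $x$ removes the terms in $x^2Y$ from the $n$-th component.
\item The change $x\mapsto x+\lambda x^2$ adds a multiple of $x^3$ to $a$.
\item Adding a combination of the last $\ell$ components to $u_i$ changes $k_i$ by any element of $H$, provided $h_i=u_i$ and no other $h_r$ involves $u_i$.
\item Changes $u\mapsto Au+\lambda f_n$ and scalings of $x$ induce all automorphisms of $Y$ preserving $\langle x^3\rangle$.
\end{itemize}
So only the class of $a$ modulo $H+\langle x^3\rangle$ matters, and those of such $k_i$ modulo $H$.

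\begin{lem}\label{A2bis}
Consider the class $A_2$ with $n\geq2$ and $\ell\geq1$.
\begin{enumerate}
\item[i)] The germs with $H=Y$ form finitely many orbits.
\item[ii)] If $p=2n-1$, there is an open orbit and a modal hypersurface.
\item[iii)] If $p=2n$ or $p=2n-2$, no modal subset has codimension at most $1$.
\end{enumerate}
\end{lem}

\begin{proof}
i) These germs are saturated by Lemma \ref{square} ii). They reduce to $(u,x^3,xu,x^4+x^2k,x^2K)$, with $K\subset Y$ a subspace and $k\in Y/K$. Such pairs $(K,k)$ form finitely many orbits.

ii) A general germ reduces to $(u,x^3,xu_1+x^5,xu_2,\dots,xu_{n-1})$, and Lemma \ref{square} i) applies. On the hypersurface where $x^3\in H$ and $\dim H=n-1$, choose $v\in Y\setminus H$ and define $\alpha,\alpha'$ by
$$x^3\equiv\alpha xv\mod W+x^2Y,\qquad x^4\equiv\alpha'x^2v\mod W+x^2H.$$
The subspace $H\subset I/\m I$ is intrinsic. The numbers $\alpha,\alpha'$ take arbitrary values. They do not change when we add an element of $(x^2)+I$ to $x$, or an element of $H+\m I$ to $v$. Scalings multiply them by a common factor. So $\alpha'/\alpha$ is a modulus.

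iii) For $p=2n$, by i) we need only consider the hypersurface $H\neq Y$. For $p=2n-2$, outside codimension $2$ the germ reduces to
$$(u_1,\dots,u_\ell,\ v,\ x^3+\alpha xv,\ xu_1+x^2k_1,\dots,xu_\ell+x^2k_\ell),\qquad k_i\in\langle v,x^3\rangle.$$
The case $\alpha=1$, $k=(v,x^3,0,\dots,0)$, truncated if $\ell=1$, gives an open orbit. The hypersurfaces in its complement are $\alpha=0$ and, for $\ell\leq2$, one on which $k$ degenerates.

Modulo $I^2$, the general germs of these hypersurfaces are given in the table. We write $e_i$ for the basis of $\theta(f)$.
$$\begin{array}{l|l|l|l}
&f&\gamma&\zeta\\ \hline
p=2n&(u,x^3,xu,x^5+x^2u_1)&f_n&xe_p\\
p=2n-2&(u,v,x^3,xu_1+x^2v,xu_2+x^5,xu_3,\dots)&v&xe_n\\
(4,6)&(u_1,u_2,v,x^3+xv,xu_1+x^2v,xu_2)&f_n&x^2e_p\\
(3,4)&(u,v,x^3+xv,xu+x^5)&v&x^2e_p
\end{array}$$
Each $f$ is weighted homogeneous, $\gamma\zeta$ is transverse to the hypersurface, and $\gamma^2\zeta$ has positive weight. By Lemma \ref{square} iii), each hypersurface contains a dense orbit.
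\end{proof}

We can now prove part ii) of the theorem. The first row follows from Lemma \ref{A2} and the previous subsections. In the other rows the upper bounds come from \S\ref{upper} and Lemmas \ref{A1}, \ref{A2} and \ref{A2bis} ii). The last of these gives $\nu(2,3)\leq3$ and $\nu(3,5)\leq4$.

Let $m$ be the asserted value. The singular classes of level less than $m$ are $A_1$, $A_2$ and $B'_{2,2}$. The first is covered by Lemma \ref{A1}. The last occurs only at level $m-1$, with $q=0$ and either $c=3$, $\ell\geq4$, or $c=4$, $\ell\geq6$. A general $L$ is then full. It has $\dim\N=c$, because $\mathfrak{gl}_2$ has an open orbit on $\Gr(c,4)$.

For $A_2$, Lemmas \ref{nonfull} and \ref{A2} suffice when $\ell+1\geq m$. The other pairs are $(2,3)$, $(3,5)$, $(4,7)$, where $A_2$ has level $m-1$, and $(3,4)$, $(4,6)$, $(5,8)$, where it has level $m-2$. They are covered by Lemma \ref{A2bis} ii) and iii).

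\subsection{The case $p\geq2n\geq4$}\label{high}

Let $p=2n+j$, so that $\ell=n+j$. Note that
\begin{equation}\label{eps}
\eps=2(j+1-n)\ \text{ if }n\leq j+1,\qquad\eps\leq\max\{0,j-1\}\ \text{ if }n\geq j+1.
\end{equation}

\begin{lem}\label{A1high}
The least level of a modal set of type $A_1$ is $6j+7$.
\end{lem}

\begin{proof}
Write $f=(u,x^2,xh(u,x^2))$ with $h(u,b):(\K^n,0)\to(\K^{n+j},0)$. Then $h$ is $\bar L$ before the elimination of variables, and a set of $h$ of codimension $i$ has level $i+j+1$. Let $R=\O_n/(h)$. Over $\C$ the class of $f$ is determined by the pair $(R,bR)$, since diffeomorphisms preserving $b=0$ lift to the double cover.

If $R=B_{3,3}$, then $\operatorname{Aut}R$ acts on $\P(\m/\m^2)$ through a finite group. So these $h$ have codimension $5j+6$, while their orbits under contact equivalences preserving $b=0$ have larger codimension. Hence $\dim\N(h)>6j+7$, and (U) applies.

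Outside codimension $5j+6$, the algebra $R$ is $A_5$ or has length at most $5$. We check that it then has finitely many principal ideals up to automorphism. This is clear for $A_i$.

If $\m^3=0$, it suffices to have finitely many orbits on $\P(\m/\m^2)$ and $\P(\m^2)$. For $\dim\m^2\leq1$ this is Witt's theorem. The two algebras with Hilbert function $(1,2,2)$ are monomial, and the torus suffices.

There remain the algebras $(xy,x^2-\delta y^3,y^4)$, $\delta=0,1$. An element with non-zero cube can be taken as $y$. Any other principal ideal is equivalent to $(y^3)$ or $(\alpha x+\alpha'y^2)$, and the torus with weights $(3,2)$ leaves finitely many of these.
\end{proof}

The class $B'_{2,2}$ has level $n+2j+4$.

\begin{lem}\label{B22}
The class $B'_{2,2}$ has no modal subset of codimension less than $\eps$. If $n\leq4j+2$, it has one of codimension $\eps$.
\end{lem}

\begin{proof}
Give $x,y$ weight $1$ and $u_1,\dots,u_{n-2}$ weight $2$. Let $G_r$ be the space of polynomials of weight $r$, and $S_r\subset G_r$ the subspace of those in $x,y$ alone. Then $I^r$ consists of the germs of weight at least $2r$, and $\dim G_3=2n$. Modulo $I^2$,
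$$f\equiv(u,\ x^2+\psi_1,\ xy+\psi_2,\ y^2+\psi_3,\ w_1,\dots,w_{\ell-1}),\qquad\psi_i,w_i\in G_3.$$

\emph{The invariants of $w$.} Write $w=A(x,y)u+\varphi(x,y)$ and regard it as a map of bundles on $\P^1$,
$$w:\mathcal V=\O(-1)^{n-2}\oplus\O(-3)\longrightarrow\O^{\ell-1}.$$
Put $E=\operatorname{coker}A$ and $E'=\operatorname{coker}w$. For injective $A$, to classify $w$ under weight-preserving changes is to classify the pairs $(E,\varphi)$, with $\varphi\in H^0(E(3))$, up to isomorphism and $GL_2$. Let $J_{r+3}\subset S_{r+3}$ be the image of $\Hom(E,\O(r))$ under evaluation on $\varphi$. The ideal $J$ is an invariant up to $PGL_2$.

By Kronecker's theory of pencils, every sum of line bundles of non-negative degrees, of total rank $j+1$ and degree $n-2$, occurs as $E$. It does so in codimension $h^1(\operatorname{End}E)$. Generically
$$E=\O(i)^a\oplus\O(i+1)^b,\qquad a=(i+1)j+i+3-n\geq1,\quad b=n-2-i(j+1).$$

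\emph{The invariants of $\psi$.} The changes which raise the weight by one, and addition of the $w_i$, translate $\psi$. What remains is its class in
$$\Psi=\operatorname{coker}\big(\Hom(S_1,G_2)\to\Hom(S_2,R)\big),\qquad R=G_3/\langle w_i\rangle.$$
If $w$ is injective, Serre duality gives $R^*=H^0(E'(-2))$ and $G_2^*=H^0(E'(-1))$. The sequence $0\to\O(-2)\to S_2\otimes\O\to S_1\otimes\O(1)\to0$ then gives $\Psi^*=H^0(E'(-4))$. Hence there is an exact sequence
\begin{equation}\label{psi}
0\to S_5/J_5\to\Psi\to H^0(E(-4))^*\to0.
\end{equation}

\emph{Saturation.} Outside codimension $j$, the map $w$ is injective on every fibre. In that case the Koszul complex
$$\Lambda^2\O^{\ell-1}\to\O^{\ell-1}\otimes\mathcal V^*\to S^2\mathcal V^*\to0$$
is exact. Twist by $\O(-1)$. The kernel of the last map is then a quotient of a sum of copies of $\O(-1)$, so it has no $H^1$. Thus $G_2\langle w_i\rangle=G_5$, and $f$ is saturated by Lemma \ref{square} ii).

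We now distinguish five ranges. In (2)--(4) we have $\eps<j$, so there it suffices to count orbits modulo $I^2$, with $w$ injective on every fibre.

(1) $n\leq j+1$. Here $i=0$ and $\eps=2(a-2)$. The condition $\dim J_3=2$ has codimension $\eps$, and a pencil of binary cubics has a modulus.

Conversely, outside codimension $\eps$ the $w_i$ span $G_3$, which gives one orbit, or a hyperplane $\ker\phi$. The restriction $\phi|_{S_3}$ is a binary cubic. The rest of $\phi$ is a linear map $\langle u\rangle\to S_1^*$, defined modulo the second derivatives of that cubic. So there are finitely many orbits of $\phi$. Moreover $\dim\Psi\leq1$, and the weighted scaling acts non-trivially on $\Psi$. So there are finitely many orbits modulo $I^2$. By Lemma \ref{square} iv), the unsaturated germs among these have codimension at least $j+(p-3n)=2j-n\geq\eps$.

(2) $j+2\leq n<2j$. Put $a=2j+4-n$ and $b=n-j-3\geq-1$, so that $\eps=\min\{a-4,2(b+2)\}$. A summand of degree at least $3$ costs codimension at least $a+1$. Otherwise
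$$E=\O^r\oplus\O(1)^{a-2r}\oplus\O(2)^{b+r},$$
in codimension $r(b+r)$. For $r=2$ the pencil $J_3$ has a modulus.

For $r\leq1$, the condition $J_4\neq S_4$ has codimension at least $a-4$, with equality for generic $E$. The pair $(J_3,J_4)$ then moves in a family of dimension at least $4$, so it has a modulus. If $J_4=S_4$, then $\Psi=0$ by \eqref{psi}, and $(E,\varphi)$ is determined by $r$ and at most one cubic. This gives finitely many orbits.

(3) $2j+4\leq n<3j$. Here $i=2$ and $\eps=\min\{a-5,b+1\}$. A non-generic $E$ costs codimension at least $\min\{a+1,b+1\}$. One summand $\O(1)$ costs exactly $b+1$, and the quartic spanning $J_4$ has a modulus. For generic $E$, the space $J_5$ is a hyperplane in codimension $a-5$, and this hyperplane has moduli. If $J_5=S_5$, then $(E,\varphi)$ is unique and $\Psi=0$.

(4) $3j+5\leq n<4j$. Here $i=3$ and $\eps=\min\{a-6,b\}$. As in (3) we may take $E$ generic, and $J_6\neq S_6$ gives moduli in codimension $a-6$. If $J_6=S_6$, the pair $(E,\varphi)$ is unique. The section $\varphi$ lies in a summand $\O(3)^7$, with quotient $\O(4)^6$. So $\Psi=(\K^6\oplus\K^b)^*$.

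The automorphisms of $(E,\varphi)$ include $GL_b$ and $\Hom(\O(4)^6,\O(4)^b)$. These act transitively on the $\psi$ which do not vanish on $\K^b$. The other $\psi$ form the subspace $S_5$ in \eqref{psi}. It has codimension $b$, and binary quintics have moduli.

(5) For all other $n\leq4j+2$ we have $\eps=0$. Either $i\geq1$ and $a\leq i+3$, or $n=j+2$ and $j\leq2$. In the first case $J_{i+3}$ is a general point of $\Gr(a,i+4)$, which has dimension at least $4$. In the second, for $j=1,2$, the pair $(J_3,J_4)$ has $5$ parameters. For $j=0$ the pair $(J_3,\psi)$ has $6>\dim GL_2$ parameters. So the class itself is modal.
\end{proof}

If $n\geq4j+3$, then $6j+7\leq n+2j+4$. So the two lemmas give the upper bound in iii). It remains to exclude modal sets of level less than $\mu=n+2j+4+\eps$ in the other classes.

\emph{The class $A_2$} has level $n+2j+2$, so we must consider codimension less than $\eps+2$. By Lemma \ref{A2bis} i) we may assume $H\neq Y$, which has codimension $j+1$. For $n\geq j+1$ we conclude by \eqref{eps} if $j\geq1$, and by Lemma \ref{A2bis} iii) if $j=0$.

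Let $n\leq j$. Outside codimension $2(p-3n+2)=\eps+2$, the space $W$ is then a hyperplane. It contains $xH\oplus x^2Y$ and is determined by $H$ and $a$, so there are finitely many orbits modulo $I^2$. By Lemma \ref{square} iv), the unsaturated germs have codimension at least $(j+1)+(j-n+1)\geq\eps+2$.

\emph{The classes with $d\geq4$} have level at least $2n+3j+3$. This is at least $\mu$ if $n\geq j+1$. If $n\leq j$, then $\mu=4j+6-n\leq4j+4$. The germs with $d\geq5$ have level at least $3n+4j+4$.

For $d=4$, the germs with $W=I/I^2$ form one orbit in each class. The others have level at least $s-n+p-\dim I/I^2+1$. Now $\dim I/I^2$ is $4n$ for $A_3$ and $B_{2,2}$, $4n+1$ for $B'_{3,2}$, and $4n+4$ in corank $3$. So this level is at least $4j+4$. This proves iii).

\subsection{The case $n=1$}

By \cite{BG,GH,Ar99}, an $\A$-finite curve is simple if it has multiplicity at most $3$, or if it has multiplicity $4$ and its $7$-jet is not equivalent to $(x^4,0,\dots,0)$. The excluded jets have level $6p-4$, and the curves which are not $\A$-finite have infinite codimension.

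Multiplicity $5$ has level $4p-1$. Here $W\subset\langle x^5,\dots,x^9\rangle$, and the reparametrizations act through a group of dimension $5$. Since $\dim\Gr(2,5)=\dim\Gr(3,5)=6$, we get a modal set of level $7$ for $p=2$. For $p\geq3$ the condition $\dim W\leq3$ gives one of level $4p-1+2(p-3)=6p-7$.

A hyperplane $W$ is equivalent to a monomial one. By Lemma \ref{square} ii) the germ is saturated unless this is $\langle x^5,x^7,x^8,x^9\rangle$, a case of codimension $p-1$. By Lemma \ref{square} iv) the unsaturated germs have level at least $6p-6$.

In multiplicity $6$, the germs with $W\neq I/I^2$ have level at least $6p-6$. Higher multiplicities have level at least $6p-1$. This proves iv) and completes the proof of Theorem \ref{main}.\qed

\section{Locally stable $m$-parameter families are dense in the $\Delta_m$-nice dimensions}

Let $N$ be a closed $n$-manifold and $P$ a $p$-manifold.

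\begin{definition}
A family $F\in C^\infty(N\times[0,1]^m,P)$ is \emph{locally stable} if at each $(x,u)$ it is an $\A_e$-versal unfolding of the germ of $F_u$ at $x$. It is \emph{stable} if the same holds for every multigerm of every $F_u$.
\end{definition}

Write $j_1^kF(x,u)=j^kF_u(x)$. By Lemma \ref{jets}, for $k$ large, $F$ is locally stable if and only if $j^k_1F$ is transverse to all $\A$-orbits.

\begin{teo}\label{dense}
Locally stable families are dense in $C^\infty(N\times[0,1]^m,P)$ if and only if $m<\nu(n,p)$.
\end{teo}

\begin{proof}
Let $m<\nu$. By Proposition \ref{delta} and the transversality theorem, a generic $j_1^kF$ misses $\Lambda$ and is transverse to the finitely many other orbits.

Let $m\geq\nu$. There is a real modal set $Z$ of level $i$ with $0\leq i\leq m$. This is clear if $\nu\geq0$. Otherwise $\sigma<n$, and there is a manifold of codimension $\sigma$ foliated by contact orbits of some codimension $s>\sigma$. If $s>n$, take the union of an $(s-n)$-parameter family of them. If $s\leq n$, take the unstable germs in a $1$-parameter family of them. In both cases the level is $0$.

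We may assume that $Z$ is a manifold on which the orbits have constant dimension. Put $\tilde Z=\R^n\times\R^p\times Z$. We claim that there is a germ $f$ in $Z$ for which $d(j^kf)(0)$ is injective modulo $T\tilde Z$.

Consider the manifold of pairs $(x,f)$, with $f$ polynomial of degree at most $2k+1$ and $j^kf(x)\in\tilde Z$. If the claim fails, its projection to $f$ is nowhere an immersion. So the fibres have positive dimension on some open set, which after a translation contains a point $(0,f_0)$. Add to $f_0$ small generic terms of degrees $k+1,\dots,2k+1$. By Sard's theorem the jet extension becomes transverse to $\tilde Z$ off the origin. As $\cod\tilde Z\geq n$, the fibre is then discrete off the origin, a contradiction.

Choose $\phi_1,\dots,\phi_i$ such that the family $f+\sum u_r\phi_r$ is transverse to $\tilde Z$ at the origin. Let $\lambda$ be a local submersion $Z\to\R$ which is constant along the orbits, and let $f_\tau$ be a path in $Z$ through $f$ with $\lambda(f_\tau)=\tau$. Take a global family which in charts is
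$$f_{|v|^2}(x)+\sum u_r\phi_r(x),\qquad(u,v)\in\R^i\times\R^{m-i}.$$
It meets $\tilde Z$ transversally along $x=u=0$, where $\lambda=|v|^2$. So for every nearby family, $\lambda$ has a critical point on the preimage of $\tilde Z$. At that point the family is not transverse to the orbit, so it is not locally stable.
\end{proof}

\subsection{Multigerms}

Put $\nu^*=\min\{\nu,2\}$ if $\ell\leq1$ and $p\geq2$, or if $\ell\geq2$ and $n\in\{3\ell+2,4\ell+2\}$. Otherwise put $\nu^*=\nu$.

\begin{teo}\label{multi}
Suppose that $m\leq2$ or $n\geq12$. Stable families are dense in $C^\infty(N\times[0,1]^m,P)$ if and only if $m<\nu^*(n,p)$. In particular, stable $1$-parameter families are dense exactly in the extra-nice dimensions.
\end{teo}

\begin{proof}
Sections 2 and 3 apply to multigerms with $r$ non-submersive branches, the level being $\cod Z+r\ell-p$. The spaces $T$, $B$ and $I/I^2$ are direct sums over the branches, and $\Lift(F)$ and $\D$ are generated by those of the branches. We have $q-c=p-t$, and fullness is required on each branch. For $\ell\geq1$ an immersive branch has type $A_0$ and $t=\ell$. Let $d$ be the total length.

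A general $p$-plane section of $p+2$ coordinate hyperplanes has moduli if $p\geq2$. So $p+2$ folds, or immersions when $\ell=1$, give a modal contact class of level $2$. By \S\ref{upper}, so do $B'_{2,2}A_0$ for $n=3\ell+2$ and $B'_{2,2}A_0^2$ for $n=4\ell+2$. The stable multigerm itself is a family transverse to such a class. The last paragraph of the previous proof now gives non-density for $m\geq\nu^*$.

By multijet transversality, it remains to exclude modal sets with $r\geq2$ and level at most $m<\nu^*$. If $p=1$, each branch is simple for right equivalence, and this is clear. Let $p\geq2$.

\emph{Level at most $1$.} Every branch has $s\leq n+1$. The sum of $\sum z_i^2$ and of the general linear forms of the branches has $\dim\N=1$, by Lemma \ref{low} i) and the remark on simple functions after it.

\emph{Level $2$.} Now $\ell\geq2$ and $n\leq4\ell+1$, and we may assume that $L$ is full. For $c=1$, add general forms on the other branches to the examples of Lemma \ref{low} ii). For $c=2$ we have $d\ell+\dim B=p+2\leq5\ell+3$. So $\dim B\geq4$ occurs only for $B'_{2,2}A_0$, which is excluded. The singular branches are therefore a single $A_i$ with $i\leq3$, or $A_1^2$, $A_1^3$ or $A_1A_2$. In the last three cases $(b,b')$, $(b+b'',b'+b'')$ and $(b_2,b_3+b)$ have $\dim\N=2$.

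\emph{Higher levels, $p<2n$.} Now $12\leq n\leq2\ell+1$ and the level is at most $4$. So $d\leq3$ and $L$ is full. If $B$ is a point, $\bar L$ is classified up to contact equivalence, which has no moduli below level $6$ \cite{MaVI}. Otherwise the class is $A_0A_1$. The problem for $\bar L$ is then that of Lemmas \ref{A1} and \ref{A1high}, with no moduli below level $5$.

\emph{Higher levels, $p=2n+j$.} A germ of type $A_0^2$ is determined by the contact class of the equations of one branch restricted to the other. Moduli need level $j+\sigma(n,n+j)\geq7j+8$. For $d\geq4$, the count in \S\ref{high} shows that moduli need level at least $\max\{2n+3j,4j\}\geq\nu$.

Let $d=3$, so that the class has level at least $n+2j$. Then $I/I^2=Y_1\oplus Y_2\oplus Y_3$ with $\dim Y_i=n$. For $A_0^3$ these are the three cotangent spaces. For $A_0A_1$ we take $Y_1=\langle u,x^2\rangle$ and $Y_2=xY_1$. Outside codimension $j+1$, the space $W$ maps onto each sum of two of the $Y_i$. Then $W^2$ spans $I^2/I^3$, so the germ is saturated.

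There are finitely many such orbits modulo $I^2$. For $A_0^3$ this is the three subspace problem. For $A_0A_1$, changes in the source reduce $W$ to $Y_1\oplus W'$ with $W'\subset Y_2\oplus Y_3$. We are left with a representation $\K x^3\to Y_2\leftarrow W'\to Y_3$ of a quiver of type $A_4$, and \cite{gabriel} applies.

The remaining germs have level at least $n+3j+1$. For $n\geq j+1$ this is at least $\nu$. Indeed, it is at least $6j+7$ when $j\leq2$, and $\eps\leq j-3$ when $j\geq3$ and $n\geq12$. For $n\leq j$, the hyperplanes $W$ form finitely many orbits. A smaller $W$, or an unsaturated germ, costs at least $j-n+1$ more, by Lemma \ref{square} iv). This gives level at least $4j+2\geq\nu$.
\end{proof}

\begin{rem}
We do not determine the threshold for stable families when $m\geq3$ and $n\leq11$. It is not always $\nu^*$. Four planes through a point of $\R^4$ have a modulus at level $4$, whereas $\nu^*(2,4)=6$.
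\end{rem}

\section{Codimension of non-simple germs}

Let $NS\subset J^k(n,p)$ be the set of jets all of whose neighbourhoods meet infinitely many $\A$-orbits. Wall asked for its codimension \cite[\S7]{ORW}.

\begin{coro}
For $(n,p)\neq(1,1)$ and large $k$, $\cod NS=n+\nu(n,p)$, with $\nu$ given by Theorem \ref{main}. For every $m\geq0$ the following are equivalent:
\begin{enumerate}
\item[i)] $(n,p)$ is $\Delta_m$-nice,
\item[ii)] $\cod NS>n+m$,
\item[iii)] locally stable $m$-parameter families of maps $N^n\to P^p$ are dense.
\end{enumerate}
\end{coro}

\begin{proof}
The top-dimensional part of a modal set lies in $NS$. The proof of Proposition \ref{delta}, with $m=\nu-1$, places $NS$ in a set $\Lambda$ of codimension at least $n+\nu$. The equivalences follow from that proposition and Theorem \ref{dense}.
\end{proof}

\begin{ex}
The first values of $\nu(n,p)$ are:
$$\begin{array}{c|cccccccccc}
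n\backslash p&1&2&3&4&5&6&7&8&9&10\\ \hline
1&\infty&7&11&17&23&29&35&41&47&53\\
2&7&3&3&6&8&12&16&20&24&28\\
3&6&2&2&3&4&7&9&11&15&19\\
4&6&2&2&2&2&4&5&7&10&12\\
5&6&2&2&1&1&2&3&5&5&7\\
6&6&2&2&2&1&1&2&2&4&5
\end{array}$$
Niceness and extra-niceness pass from $(n+1,p+1)$ to $(n,p)$. This fails for two parameters: $(7,9)$ is $\Delta_2$-nice and $(6,8)$ is not.
\end{ex}

\end{document}
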